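\documentclass{elsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\non}{{\rm non}({\mathcal M})}

\begin{document}

\begin{frontmatter}

\title{A weak Asplund space with a non-fragmentable dual in ZFC
and the Namioka property of $KC$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space is called weak Asplund if every continuous convex
function on it is G\^ateaux differentiable on a residual set. We
construct, with no additional set-theoretic assumption, a
non-fragmentable compact space $K$ for which $C(K)$ is weak
Asplund. So weak$^*$ fragmentability of the dual characterizes weak
Asplund spaces in no model of set theory. Using a theorem on the
Namioka property of $KC$-functions, we also show that if a Woodin
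cardinal exists, then the product of the same space $C(K)$ with a
suitable Hilbert space is not weak Asplund.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Many problems on generic continuity concern {\it $KC$-functions},
that is, functions $F:S\times E\to\mathbb R$ whose sections
$F(\cdot,x)$ are quasi-continuous and whose sections $F(s,\cdot)$
are continuous. One asks whether $F$ has the {\it Namioka
property}: is there a dense $G_\delta$-set $R\subseteq S$ such that
$R\times E$ consists of points of joint continuity? If the answer
is positive for all Baire spaces $S$ and all $F$, then $E$ is a
{\it Kempisty space}. V.~Mykhaylyuk \cite{M} proved that the class
of compact Kempisty spaces contains the Valdivia compacta and is
closed under products.

The differentiability of convex functions leads to the case where
$E$ is a Banach space and $F$ is linear in the second variable. The
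subdifferential of a continuous convex function $f$ on $E$ has a
weak$^*$ quasi-continuous selection $\varphi$, and $f$ is G\^ateaux
differentiable exactly at the points of weak$^*$ continuity of
$\varphi$ (see \cite{F,P2}). Hence $E$ is a {\it weak Asplund
space} precisely when all the $KC$-functions
$F(s,x)=\varphi(s)(x)$ obtained in this way have the Namioka
property.

In 1978 R.~Phelps \cite{P1} singled out the description of weak
Asplund spaces as the central problem about them. The main
candidate for such a description is the fragmentability of
$(E^*,w^*)$. This condition holds for separable, weakly compactly
generated, Asplund and G\^ateaux smooth spaces. It implies that
$(E^*,w^*)$ belongs to Stegall's class, which in turn implies that
$E$ is weak Asplund. Both sufficient conditions are preserved by
finite products. All this can be found in \cite{F}.

O.~Kalenda \cite{K1} studied the compact spaces obtained by
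doubling the points of a set $A$ of reals. With these spaces,
P.~Kenderov, W.~Moors and S.~Sciffer \cite{KMS} obtained a weak
Asplund space with a non-fragmentable dual. They assumed that there
is an uncountable $A$ such that every continuous mapping of a
metrizable Baire space into $A$ is somewhere constant. This
assumption is consistent, but large cardinals refute it (see
\cite{FMW,T2}). Under other axioms, equiconsistent with a
measurable cardinal, Kalenda \cite{K2} found a weak Asplund space
whose dual is outside Stegall's class. The space constructed in ZFC
by W.~Moors and S.~Somasundaram \cite{MS2} has the weaker property
of dense differentiability and is not weak Asplund. As far as we
know, every earlier example of a weak Asplund space with a
non-fragmentable dual depends on additional axioms; see also the
survey \cite{MS1}. Concerning products, it is announced in
\cite{Sh} that $E\times\mathbb R$ is weak Asplund whenever $E$ is.

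This leaves two questions. Can some set-theoretic hypothesis make
fragmentability of the dual a characterization of weak Asplund
spaces? Do large cardinals, which destroy the example of
\cite{KMS}, make the class of weak Asplund spaces closed under
products?

We answer both questions in the negative. First we construct in ZFC
a non-fragmentable compact space $K$ such that $C(K)$ is weak
Asplund (Theorem 5.3). The space $K$ is obtained by doubling the
points of a set $A$ taken from an Aronszajn tree, and the proof has
two cases. If all sets of $\aleph_1$ reals are meager, then $A$ is
small enough for the method of \cite{K2,KMS} to apply. If some set
of $\aleph_1$ reals is non-meager, we use it to double the points
in such a way that every continuous convex function on $C(K)$ is a
supremum of countably many affine functions; a much weaker
smallness of $A$ is then sufficient. This part develops the idea of
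Kunen's line (see \cite{N}) and of its version due to
S.~Todorcevic \cite{T1}; compacta of a similar kind were obtained
by forcing in \cite{Ko}. Next we show that a $KC$-function which is
linear in the second variable can be encoded by a convex function
on the product with a Hilbert space (Theorem 6.1). It follows that
the existence of a Woodin cardinal implies that weak Asplund spaces
are not closed under products (Corollary 6.4).

\section{Definitions and auxiliary assertions}

A mapping $\varphi:S\to Y$ between topological spaces is {\it
quasi-continuous} if, whenever $U\subseteq S$ and $N\subseteq Y$
are open and $\varphi(U)\cap N\ne\emptyset$, some nonempty open
subset of $U$ is mapped into $N$. A space $Y$ is {\it fragmentable}
if there is a metric $d$ on the set $Y$ such that each nonempty
subset of $Y$ has nonempty relatively open subsets of arbitrarily
small $d$-diameter. A set is {\it residual} if its complement is
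meager. By the Banach category theorem, for a non-meager set $B$
there is a nonempty open set $V$ such that $B$ is non-meager in
every nonempty open subset of $V$. Then $B\cap V$ is a Baire space
which is dense in $V$.

The least cardinality of a non-meager set of reals is denoted by
$\non$. We use the following theorem of Miller and Bartoszy\'nski
\cite[Section 2.4]{BJ}: if $\non>\aleph_1$, then for any functions
$r_\delta:\omega\to\omega$, $\delta<\omega_1$, there is
$e:\omega\to\omega$ such that all sets $\{n:e(n)=r_\delta(n)\}$ are
finite.

All Banach spaces are real. For a continuous convex function $f$ on
$E$ and a set $V\subseteq E$ put
$$
\partial f(x)=\{\mu\in E^*:\mu(y-x)\le f(y)-f(x)
\mbox{ for all }y\in E\},\qquad
\partial f(V)=\bigcup_{x\in V}\partial f(x).
$$
The function $f$ is G\^ateaux differentiable at $x$ if and only if
$\partial f(x)$ is a singleton. A continuous convex function on an
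open convex set coincides locally with Lipschitz convex functions
defined on $E$. So in proving that $E$ is weak Asplund it is enough
to consider $1$-Lipschitz convex functions on $E$. We need the
Br\o ndsted--Rockafellar theorem (see \cite[Chapter 3]{P2}): if
$\varepsilon,r>0$ and
$\mu(y-x_0)\le f(y)-f(x_0)+\varepsilon r$ for all $y$, then there
are $x_1$ and $\mu'\in\partial f(x_1)$ with $\|x_1-x_0\|\le r$ and
$\|\mu'-\mu\|\le\varepsilon$.

The first assertion is a standard argument which goes back to
Kenderov.

\begin{proposition}
{\it Let $f$ be a $1$-Lipschitz convex function on a Banach space
$E$.

$(i)$ If $V$ is open, $\mu_0\in\partial f(V)$, $v\in E$ and
$\mu_0(v)>c$, then there is a nonempty open set $V'\subseteq V$
such that $\mu(v)>c$ for all $\mu\in\partial f(V')$.

$(ii)$ Let $H\subseteq E$ be nonempty and bounded and
$p(\mu)=\sup_{v\in H}\mu(v)$. Then every point of some residual
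subset of $E$ has neighborhoods $V$ for which the oscillation of
$p$ on $\partial f(V)$ is arbitrarily small.

$(iii)$ If $Y\subseteq E$ is separable, then for all $x$ in a
residual set the elements of $\partial f(x)$ coincide on $Y$.}
\end{proposition}

{\bf Proof.} $(i)$ Let $\mu_0\in\partial f(x_0)$, $x_0\in V$, and
take $\tau>0$ with $x_1=x_0+\tau v\in V$. For
$\mu\in\partial f(x)$ we have
$$
0\le(\mu-\mu_0)(x-x_0)\le\tau(\mu-\mu_0)(v)+2\|x-x_1\|.
$$
So a small ball with center $x_1$ can be taken as $V'$.

$(ii)$ Given a nonempty open $V$ and $\varepsilon>0$, put
$c=\sup p(\partial f(V))-\varepsilon$ and apply $(i)$ with a
suitable $v\in H$. The oscillation of $p$ on $\partial f(V')$ is at
most $\varepsilon$. Hence the union of all open sets with this
property is dense. Intersect these unions over $\varepsilon=1/n$.

$(iii)$ Apply $(ii)$ to the singletons from a countable dense
subset of $Y$.$\diamondsuit$

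For a compact space $K$ we identify $C(K)^*$ with the space of
signed Radon measures on $K$. The variation of $\mu$ is denoted by
$|\mu|$.

\begin{proposition}
{\it Let $f(x)=\sup_{n\in\omega}(\mu_n(x)+c_n)$ be a $1$-Lipschitz
function on $C(K)$, where $\mu_n\in C(K)^*$ and $c_n\in\mathbb R$.
Let $L\subseteq K$ be a closed set with $|\mu_n|(L)=0$ for all $n$.
Then for all $x$ in a residual subset of $C(K)$ and all
$\mu\in\partial f(x)$ we have $|\mu|(L)=0$.}
\end{proposition}

{\bf Proof.} Fix a nonempty open set $V$ and $\varepsilon>0$. It is
enough to find a nonempty open $V_2\subseteq V$ such that
$|\mu|(L)<2\varepsilon$ on $\partial f(V_2)$.

Put $c=\sup\{\|\mu\|:\mu\in\partial f(V)\}$. By Proposition
2.1$(i)$ there is a nonempty open $V_1\subseteq V$ with
$\|\mu\|>c-\varepsilon$ on $\partial f(V_1)$. Take a closed ball in
$V_1$ with center $x_0$ and radius $r>0$, and $n$ such that
$\mu_n(x_0)+c_n>f(x_0)-\varepsilon r$. The
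Br\o ndsted--Rockafellar theorem gives $\mu'\in\partial f(V_1)$
with $\|\mu'-\mu_n\|\le\varepsilon$. Then
$|\mu'|(K\setminus L)>c-2\varepsilon$. So there is $v\in C(K)$ with
$\|v\|\le1$, $v|_L=0$ and $\mu'(v)>c-2\varepsilon$. By Proposition
2.1$(i)$ there is a nonempty open $V_2\subseteq V_1$ with
$\mu(v)>c-2\varepsilon$ on $\partial f(V_2)$. For these $\mu$ we
get $|\mu|(L)\le\|\mu\|-\mu(v)<2\varepsilon$.$\diamondsuit$

\section{A small subset of the Cantor set}

Let $P$ be the set of all subsets of $\mathbb Q$. A fixed
enumeration of $\mathbb Q$ identifies $P$ with the Cantor set
$\{0,1\}^\omega$. Under this identification $b|n$ is the sequence
of the first $n$ coordinates of $b$, and $\prec$ is the
lexicographic order.

The classical construction of an Aronszajn tree
\cite[Chapter 9]{J} gives a family $T$ of well-ordered subsets of
$\mathbb Q$, each with a greatest element, with the following two
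properties. If $q\in t\in T$, then $t\cap(-\infty,q]\in T$. For
each $\alpha<\omega_1$ the set $T_\alpha$ of members of $T$ of
order type $\alpha+1$ is nonempty and countable.

Choose $b_\delta\in T_\delta$ for every $\delta<\omega_1$ and put
$$
A=\{b_\delta:\delta<\omega_1\}.
$$
The points $b_\delta$ are distinct. For $t\in T$ the set
$[t]=\{b\in P:b\cap(-\infty,\max t]=t\}$ is closed in $P$, and
\begin{equation}\label{disj}
[t]\cap[t']=\emptyset\quad\mbox{if }t\ne t'\mbox{ and }
\max t=\max t',
\end{equation}
\begin{equation}\label{cover}
\{b_\delta:\delta\ge\alpha\}\subseteq\bigcup_{t\in T_\alpha}[t]
\quad\mbox{for every }\alpha<\omega_1.
\end{equation}

\begin{proposition}
{\it For every finite positive Borel measure $m$ on $P$ there is
$\alpha<\omega_1$ such that $m([t])=0$ for all $t\in T_\alpha$. In
particular, $A$ contains no copy of the Cantor set.}
\end{proposition}

{\bf Proof.} By (\ref{disj}), only countably many of the sets $[t]$
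have positive measure. This gives the first assertion. By
(\ref{cover}), $A$ is then null for every non-atomic measure, which
gives the second one.$\diamondsuit$

\begin{theorem}
{\it Assume that $\non>\aleph_1$. Let $S$ be a nonempty Baire space
of weight at most $\aleph_1$. Then every continuous mapping
$a:S\to A$ is constant on some nonempty open set.}
\end{theorem}

{\bf Proof.} Suppose that all sets $a^{-1}(b_\delta)$ are nowhere
dense. For $t\in T$ let $O_t$ be the interior of $a^{-1}([t])$. For
a nonempty open set $U\subseteq S$ and $q\in\mathbb Q$ put
$$
T(U,q)=\{t\in T:\max t=q,\ O_t\cap U\ne\emptyset\}.
$$

We claim that $T(U,q)$ is uncountable for infinitely many $q$. By
(\ref{cover}), for each $\alpha$ the countably many closed sets
$a^{-1}([t])$, $t\in T_\alpha$, cover $U$ up to a meager set. Since
$S$ is Baire, $O_t$ meets $U$ for some $t\in T_\alpha$. Therefore
$T(U,q)$ is uncountable for at least one $q$. Now let
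$Q_0\subseteq\mathbb Q$ be finite. Go through the elements
$q\in Q_0$ and, whenever the current open set meets some $O_t$ with
$\max t=q$, intersect it with this $O_t$. By (\ref{disj}) we obtain
a nonempty open $U'\subseteq U$ with $|T(U',q)|\le1$ for all
$q\in Q_0$. Hence the set $T(U',q)\subseteq T(U,q)$ is uncountable
for some $q\notin Q_0$, and the claim follows.

Fix a base of $S$ of cardinality at most $\aleph_1$. There are at
most $\aleph_1$ triples $(U,q,n)$ such that $U$ is in this base,
$T(U,q)$ is uncountable and $n\in\omega$. By transfinite recursion
assign to these triples pairwise distinct elements of the
corresponding sets $T(U,q)$. This yields a function $h:T\to\omega$
which takes every value on each of these sets.

Define $r_\delta:\mathbb Q\to\omega$ by
$r_\delta(q)=h(b_\delta\cap(-\infty,q])$ for $q\in b_\delta$ and
$r_\delta(q)=0$ otherwise. Since $\non>\aleph_1$, there is
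$e:\mathbb Q\to\omega$ which agrees with each $r_\delta$ at
finitely many points only. By the claim and the choice of $h$, for
each finite $Q_0\subseteq\mathbb Q$ the open set
$$
\bigcup\{O_t:\max t\notin Q_0,\ h(t)=e(\max t)\}
$$
is dense in $S$. Take a point $s$ in all these sets and let
$a(s)=b_\delta$. If $s\in O_t$ and $q=\max t$, then
$b_\delta\cap(-\infty,q]=t$ and so $r_\delta(q)=h(t)$. Thus
$r_\delta(q)=e(q)$ for infinitely many $q$, a
contradiction.$\diamondsuit$

\section{The construction of the compact space $K$}

Put $K=(P\setminus A)\cup(A\times\{0,1\})$ and let $\pi:K\to P$ be
the natural projection. Let $\Theta$ consist of three mappings of
$\{0,1\}$ into itself: the identity and the two constants.

The topology of $K$ depends on the following data, which are
specified below. For every $\delta<\omega_1$ we are given a set
$J_\delta\subseteq\delta$ and mappings
$\theta_{\delta\beta}\in\Theta$, $\beta\in J_\delta$, such that
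\begin{equation}\label{conv}
\{\beta\in J_\delta:b_\beta|n\ne b_\delta|n\}
\mbox{ is finite for every }n.
\end{equation}
Using (\ref{conv}), choose pairwise disjoint clopen sets
$U_{\delta\beta}\subseteq P\setminus\{b_\delta\}$,
$\beta\in J_\delta$, such that $b_\beta\in U_{\delta\beta}$ and
every neighborhood of $b_\delta$ contains all but finitely many of
them. Define $z_\delta:K\to\{0,1\}$ by recursion on $\delta$. Put
$z_\delta(b_\delta,j)=j$ and
$$
z_\delta(y)=\theta_{\delta\beta}(z_\beta(y))
\quad\mbox{if }\pi(y)\in U_{\delta\beta},\ \beta\in J_\delta.
$$
At the remaining points put $z_\delta(y)=0$ if
$\pi(y)\prec b_\delta$ and $z_\delta(y)=1$ if
$b_\delta\prec\pi(y)$. We give $K$ the weakest topology in which
$\pi$ and all $z_\delta$ are continuous.

\begin{proposition}
{\it The space $K$ is a first countable compact Hausdorff space of
weight at most $\aleph_1$. As $U$ runs over the neighborhoods of
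$b_\delta$, the sets
$$
\pi^{-1}(U)\cap z_\delta^{-1}(j)
$$
form a base at $(b_\delta,j)$. Every $x\in C(K)$ is constant on all
but countably many fibers of $\pi$.}
\end{proposition}

{\bf Proof.} We show by induction on $\delta$ that every $b\in P$
has a neighborhood $U$ with the following property: either
$z_\delta$ is constant on $\pi^{-1}(U)$, or $b=b_\gamma$ for some
$\gamma\le\delta$ and $z_\delta=z_\gamma$ on $\pi^{-1}(U)$. This is
trivial for $b=b_\delta$. If $b\in U_{\delta\beta}$, then on
$\pi^{-1}(U_{\delta\beta})$ the function $z_\delta$ is constant or
equal to $z_\beta$, and we use the inductive hypothesis. Any other
point has a neighborhood which misses all $U_{\delta\beta}$ and
lies on one side of $b_\delta$.

This gives the stated base at $(b_\delta,j)$ and shows that the
sets $\pi^{-1}(U)$ form a base at each point of $P\setminus A$.
Consequently every ultrafilter on $K$ converges to a point lying
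over the limit of its image in $P$. So $K$ is compact. It is
Hausdorff because $\pi$ and the functions $z_\delta$ separate
points. By the Stone--Weierstrass theorem, each $x\in C(K)$ lies in
the closed algebra generated by the functions $u\circ\pi$,
$u\in C(P)$, and countably many $z_\beta$. It remains to note that
$z_\beta$ is constant on $\pi^{-1}(b_\delta)$ for
$\delta>\beta$.$\diamondsuit$

Now we choose the data. If $\non>\aleph_1$, put
$J_\delta=\emptyset$ for all $\delta$. Then $K$ is a space of the
type introduced in \cite{K1}.

If $\non=\aleph_1$, we use the following lemma. It is a variant of
the passage from a non-meager set to a Luzin-type family in
\cite{G}.

\begin{lemma}
{\it Assume that $\non=\aleph_1$ and let $H$ be a countably
infinite set. There are functions $g_\delta:\omega\to H$,
$\delta<\omega_1$, with the following property. For every
$g:\omega\to H$ there are $\xi<\omega_1$ and an infinite set
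$I\subseteq\omega$ such that for each $\delta>\xi$ we have
$g_\delta(n)=g(n)$ for all but finitely many $n\in I$.}
\end{lemma}

{\bf Proof.} We may replace the domain $\omega$ by the countable
set $H^{<\omega}$. Let $\{r_\xi:\xi<\omega_1\}$ be a non-meager
subset of $H^\omega$, listed without repetitions. The branches
$\{r_\xi|n:n\in\omega\}$ have pairwise finite intersections, so any
countably many of them can be made disjoint by removing a finite
set from each. Hence there is $g_\delta:H^{<\omega}\to H$ such that
for each $\xi<\delta$ we have $g_\delta(r_\xi|n)=r_\xi(n)$ for all
large $n$.

Given $g:H^{<\omega}\to H$, the set of all $r\in H^\omega$ with
$r(n)=g(r|n)$ for infinitely many $n$ is a dense $G_\delta$-set. It
contains some $r_\xi$, and we take
$I=\{r_\xi|n:r_\xi(n)=g(r_\xi|n)\}$.$\diamondsuit$

Apply Lemma 4.2 to the set $H$ of all pairs $(F,\theta)$, where
$F\subseteq\omega$ is finite and $\theta\in\Theta$. Write
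$g_\delta(n)=(F_\delta^n,\theta_\delta^n)$. Fix injections
$e_\delta:\delta\to\omega$ such that for $\gamma<\delta$ the set
$\{\beta<\gamma:e_\delta(\beta)\ne e_\gamma(\beta)\}$ is finite;
they exist in ZFC \cite[Chapter II, \S5]{Ku}. Define integers
recursively by
$$
M_n=\sum_{m<n}N_m,\qquad N_n=n\,2^{n^2}(nM_n+1).
$$
We say that {\it $\delta$ selects $\beta<\delta$ at step $n$} if
$$
|F_\delta^n|\le N_n,\qquad e_\delta(\beta)\in F_\delta^n
\qquad\mbox{and}\qquad b_\beta|n=b_\delta|n.
$$
Let $J_\delta$ be the set of all ordinals selected by $\delta$. For
$\beta\in J_\delta$ put $\theta_{\delta\beta}=\theta_\delta^n$,
where $n$ is the first step at which $\delta$ selects $\beta$. At
most $M_n$ ordinals are selected by $\delta$ before step $n$, so
(\ref{conv}) holds. This completes the definition of $K$ in both
cases.

\begin{proposition}
{\it Assume that $\non=\aleph_1$. Let $k\ge1$, $\theta\in\Theta$,
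and let $Z$ be a family of $k$-tuples of countable ordinals in
which no ordinal occurs twice. Then there is a countable set
$D\subseteq Z$ such that for every
$(\delta_1,\dots,\delta_k)\in Z\setminus D$ and every $l\in\omega$
there is $(\beta_1,\dots,\beta_k)\in D$ with
$$
b_{\beta_i}|l=b_{\delta_i}|l\quad\mbox{and}\quad
z_{\delta_i}(b_{\beta_i},j)=\theta(j)
\qquad(1\le i\le k,\ j=0,1).
$$}
\end{proposition}

{\bf Proof.} For each $n$ divide $Z$ into at most $2^{nk}$ {\it
$n$-classes} according to the value of
$(b_{\delta_1}|n,\dots,b_{\delta_k}|n)$. For $n\ge k$ form a finite
set $D_n\subseteq Z$ by taking $kM_n+1$ tuples from each infinite
$n$-class. Let $\gamma<\omega_1$ be greater than all ordinals
occurring in the sets $D_n$. Let $F^n$ be the image under
$e_\gamma$ of the set of ordinals occurring in $D_n$, and put
$F^n=\emptyset$ for $n<k$. Then $|F^n|\le N_n$.

Take $\xi$ and $I$ from Lemma 4.2 for the function
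$g(n)=(F^n,\theta)$. Let $D$ consist of the tuples of $Z$ which
have an entry not exceeding $\max\{\gamma,\xi\}$ or belong to a
finite $n$-class for some $n$. The set $D$ is countable and
contains every $D_n$.

Let $(\delta_1,\dots,\delta_k)\in Z\setminus D$ and $l\in\omega$.
Choose $n\in I$, $n\ge\max\{k,l\}$, so large that for each $i\le k$
we have $g_{\delta_i}(n)=g(n)$, and
$b_\beta|n\ne b_{\delta_i}|n$ for each of the finitely many
$\beta<\gamma$ with $e_{\delta_i}(\beta)\ne e_\gamma(\beta)$. The
$n$-class of $(\delta_1,\dots,\delta_k)$ contains $kM_n+1$ tuples
$(\beta_1,\dots,\beta_k)$ from $D_n$. For each of them
$e_{\delta_i}(\beta_i)=e_\gamma(\beta_i)\in F^n$, so $\delta_i$
selects $\beta_i$ at step $n$. For a fixed $i$, at most $M_n$ of
these tuples have their $i$-th entry selected by $\delta_i$ at an
earlier step. Hence one of the tuples satisfies
$\theta_{\delta_i\beta_i}=\theta$ for all $i\le k$. For this tuple
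$z_{\delta_i}(b_{\beta_i},j)
=\theta(z_{\beta_i}(b_{\beta_i},j))=\theta(j)$.$\diamondsuit$

The next two statements hold in both cases.

\begin{proposition}
{\it Let $A'\subseteq A$. Then for all but countably many
$b\in A'$, every neighborhood of $(b,0)$ and every neighborhood of
$(b,1)$ contains a whole fiber $\pi^{-1}(b')$ with $b'\in A'$.}
\end{proposition}

{\bf Proof.} We use the bases from Proposition 4.1. If
$\non=\aleph_1$, apply Proposition 4.3 with $k=1$ to each of the
two constant mappings $\theta$. If $\non>\aleph_1$, then an
exceptional point $b$ is the least or the greatest element of
$\{b'\in A':b'|n=b|n\}$ for some $n$. There are only countably many
such points.$\diamondsuit$

\begin{corollary}
{\it The space $K$ is not fragmentable.}
\end{corollary}

{\bf Proof.} Let $d$ be a metric on $K$. There are $\varepsilon>0$
and an uncountable set $A_1\subseteq A$ such that
$d((b,0),(b,1))>\varepsilon$ for $b\in A_1$. Let $A_2$ consist of
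the points of $A_1$ which are condensation points of $A_1$. Let
$A_3$ be obtained from $A_2$ by removing the exceptional points of
Proposition 4.4 for $A'=A_2$. The set $A_1\setminus A_3$ is
countable.

If an open set $N\subseteq K$ meets $\pi^{-1}(A_3)$, then it
contains $\pi^{-1}(b')$ for some $b'\in A_2$. Since $\pi$ is
closed, $N$ contains $\pi^{-1}(U)$ for a neighborhood $U$ of $b'$,
and $U$ meets $A_3$. So every nonempty relatively open subset of
$\pi^{-1}(A_3)$ has diameter greater than
$\varepsilon$.$\diamondsuit$

\section{The weak Asplund property of $C(K)$}

For $x\in C(K)$ and $b\in P$ put $x^+(b)=\max x(\pi^{-1}(b))$ and
$x^-(b)=\min x(\pi^{-1}(b))$. Since $\pi$ is closed, $x^+$ is upper
semicontinuous and $x^-$ is lower semicontinuous. The image of a
measure $\nu$ under $\pi$ is denoted by $\pi\nu$. By Proposition
4.1, the functions $x$, $x^+\circ\pi$ and $x^-\circ\pi$ agree
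outside a countable subset of $\pi^{-1}(A)$. Therefore
\begin{equation}\label{pm}
\nu(x)=\int x^+\,d(\pi\nu)=\int x^-\,d(\pi\nu)
\quad\mbox{if $\nu$ has no atoms in }\pi^{-1}(A).
\end{equation}

\begin{proposition}
{\it Assume that $\non=\aleph_1$. Then every continuous convex
function $f$ on $C(K)$ is the supremum of countably many continuous
affine functions.}
\end{proposition}

{\bf Proof.} Let ${\mathcal N}$ be the set of finite positive Radon
measures on $K$ with no atoms in $\pi^{-1}(A)$. Give it the weakest
topology in which the functions
$\lambda\mapsto\lambda(\pi^{-1}(U))$ are continuous for all clopen
$U\subseteq P$. This topology has a countable base. For $x\in C(K)$
the function $x^+$ is the limit of a decreasing sequence of locally
constant functions, and $x^-$ is the limit of an increasing one.
So by (\ref{pm}) the function $\lambda\mapsto\lambda(x)$ is both
upper and lower semicontinuous on ${\mathcal N}$.

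Suppose that the assertion fails for $f$. By recursion choose, for
$\alpha<\omega_1$, points $x_\alpha$ and continuous affine
functions $f_\alpha\le f$ such that
$$
f_\alpha(x_\alpha)=f(x_\alpha)>\sup_{\beta<\alpha}f_\beta(x_\alpha).
$$
We pass several times to an uncountable subfamily and renumber it
in increasing order. First, we may assume that for some $R$ and
$\varepsilon>0$ we have $\|x_\alpha\|\le R$ and
\begin{equation}\label{sep}
f_\alpha(x_\alpha)>f_\beta(x_\alpha)+4\varepsilon
\quad\mbox{whenever }\beta<\alpha.
\end{equation}
The linear part of $f_\alpha$ is the sum of a purely atomic measure
on $\pi^{-1}(A)$ and a measure $\lambda_\alpha-\lambda'_\alpha$
with $\lambda_\alpha,\lambda'_\alpha\in{\mathcal N}$. Hence on the
ball $\|x\|\le R$ the function $f_\alpha$ differs by less than
$\varepsilon$ from a function
$$
c_\alpha+\lambda_\alpha(x)-\lambda'_\alpha(x)+
\sum_{i=1}^m\sum_{j=0}^1w_{ij}\,x(b_{\delta_i(\alpha)},j),
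$$
where the numbers $w_{ij}$ are rational and
$\delta_1(\alpha),\dots,\delta_m(\alpha)$ are distinct. We may
assume that $m$ and $w_{ij}$ do not depend on $\alpha$. By the
$\Delta$-system lemma we may also assume, after permuting the
indices $i$, that for some $k\le m$ the ordinals
$\delta_i(\alpha)$, $i\le k$, $\alpha<\omega_1$, are all distinct,
while for $i>k$ they do not depend on $\alpha$.

Put $p_\alpha=(c_\alpha,\lambda_\alpha,\lambda'_\alpha)$ and fix a
countable base of $\mathbb R\times{\mathcal N}\times{\mathcal N}$.
For each member $O$ of this base apply Proposition 4.3, with
$\theta$ the identity, to the family of tuples
$(\delta_1(\alpha),\dots,\delta_k(\alpha))$ with $p_\alpha\in O$.
Let $D_O$ be the resulting countable set of indices $\alpha$. (If
$k=0$, let $D_O$ consist of one $\alpha$ with $p_\alpha\in O$, if
there is any.)

Take $\alpha$ greater than all elements of all the sets $D_O$.
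Choose a basic set $O\ni p_\alpha$ on which the continuous function
$(c,\lambda,\lambda')\mapsto
c+\lambda(x_\alpha)-\lambda'(x_\alpha)$ has oscillation less than
$\varepsilon$. By Propositions 4.3 and 4.1, there is $\beta\in D_O$
such that all points $(b_{\delta_i(\beta)},j)$ lie in prescribed
neighborhoods of the corresponding points
$(b_{\delta_i(\alpha)},j)$. Since $x_\alpha$ is continuous, $\beta$
can be chosen so that the values at $x_\alpha$ of the double sums
for $\alpha$ and for $\beta$ differ by less than $\varepsilon$.
Then $|f_\alpha(x_\alpha)-f_\beta(x_\alpha)|<4\varepsilon$,
contrary to (\ref{sep}).$\diamondsuit$

Let $f$ be a $1$-Lipschitz convex function on $C(K)$. Denote by
$B_\delta$ the set of all $x\in C(K)$ for which there are
$\mu,\mu'\in\partial f(x)$ and $y\in\pi^{-1}(b_\delta)$ with
$\mu(\{y\})\ne\mu'(\{y\})$. Put
$B=\bigcup_{\delta<\omega_1}B_\delta$.

\begin{lemma}
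{\it Every set $B_\delta$ is meager. If $B$ is meager, then $f$ is
G\^ateaux differentiable on a residual set.}
\end{lemma}

{\bf Proof.} Each of the two points of $\pi^{-1}(b_\delta)$ is the
intersection of a decreasing sequence of clopen sets. Proposition
2.1$(iii)$, applied to the indicators of these sets, shows that
$B_\delta$ is meager.

By the same proposition, for all $x$ in a residual set we have
$\pi\mu=\pi\mu'$ whenever $\mu,\mu'\in\partial f(x)$. If in
addition $x\notin B$, then $\mu-\mu'$ has no atoms in
$\pi^{-1}(A)$, and $\mu=\mu'$ by (\ref{pm}).$\diamondsuit$

\begin{theorem}
{\it There exists, in ZFC, a first countable compact space $K$ of
weight $\aleph_1$ such that $K$ is not fragmentable and $C(K)$ is a
weak Asplund space.}
\end{theorem}

{\bf Proof.} Let $K$ be the space of Section 4. By Corollary 4.5 it
is not fragmentable. In particular, it is not metrizable, so its
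weight is $\aleph_1$. Let $f$ be a $1$-Lipschitz convex function on
$C(K)$. By Lemma 5.2 it remains to show that $B$ is meager.

{\it Case 1: $\non=\aleph_1$.} By Proposition 5.1,
$f=\sup_n(\mu_n+c_n)$, and necessarily $\|\mu_n\|\le1$. Apply
Proposition 3.1 to the measure $\sum_n2^{-n}\pi|\mu_n|$. We obtain
$\alpha<\omega_1$ such that $|\mu_n|(\pi^{-1}([t]))=0$ for all $n$
and all $t\in T_\alpha$. Since $T_\alpha$ is countable, Proposition
2.2 gives a residual set $G$ such that $|\mu|(\pi^{-1}([t]))=0$ for
all $\mu\in\partial f(G)$ and $t\in T_\alpha$. By (\ref{cover}),
$G$ misses $B_\delta$ for every $\delta\ge\alpha$. The countably
many remaining sets $B_\delta$ are meager, so $B$ is meager.

{\it Case 2: $\non>\aleph_1$.} As in \cite{K2,KMS}, we follow the
position of an atom. For a clopen set $U\subseteq P$ we have
$$
|\mu|(\pi^{-1}(U))=
\sup\{\mu(v):\|v\|\le1,\ v=0\mbox{ outside }\pi^{-1}(U)\}.
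$$
There are countably many such $U$. So Proposition 2.1$(ii)$ gives a
residual set $G$ with two properties. For $x\in G$ the measure
$m_x=\pi|\mu|$ does not depend on $\mu\in\partial f(x)$. For each
clopen $U$ the function $x\mapsto m_x(U)$ is continuous on $G$.

Suppose that $B$ is non-meager. For $x\in B\cap G$ choose $\delta$
with $x\in B_\delta$ and put $a(x)=b_\delta$. Then $a(x)$ is an
atom of $m_x$. So there are a rational $\varepsilon>0$ and a clopen
set $U\ni a(x)$ such that
$$
m_x(\{a(x)\})>\varepsilon\quad\mbox{and}\quad m_x(U)<2\varepsilon.
$$
One pair $(\varepsilon,U)$ serves for all $x$ in a non-meager set
$B'\subseteq B\cap G$.

The mapping $a$ is continuous on $B'$. Indeed, let $x\in B'$ and
let $U'\subseteq U$ be a clopen neighborhood of $a(x)$. Then
$m_x(U\setminus U')<\varepsilon$. The same inequality holds for all
$x'\in B'$ close to $x$, and it forces $a(x')\in U'$.

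Take a nonempty open set $V$ such that $B'$ is non-meager in every
nonempty open subset of $V$. Then $S=B'\cap V$ is a Baire space,
and its weight is at most $\aleph_1$ because $C(K)$ has density
$\aleph_1$. By Theorem 3.2, $a$ takes a constant value $b_\delta$
on a nonempty relatively open subset of $S$. This subset is
non-meager in $C(K)$ and is contained in $B_\delta$, contrary to
Lemma 5.2.$\diamondsuit$

The space $K$ embeds into $(C(K)^*,w^*)$, and subspaces of
fragmentable spaces are fragmentable. By a theorem of Fosgerau (see
\cite[Chapter 5]{F}), a Banach space with a Lipschitz G\^ateaux
smooth bump function has a weak$^*$ fragmentable dual. So we obtain
the following result.

\begin{corollary}
{\it There exists, in ZFC, a weak Asplund space of density
$\aleph_1$ whose dual is not weak$^*$ fragmentable. This space has
no Lipschitz G\^ateaux smooth bump function.}
\end{corollary}

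\section{$KC$-functions and the products of weak Asplund spaces}

In the Banach--Mazur game on a topological space $S$ the players
$\beta$ and $\alpha$ choose in turn nonempty open sets
$W_1\supseteq W'_1\supseteq W_2\supseteq W'_2\supseteq\dots$, and
$\beta$ starts. If $\alpha$ has a strategy which ensures that
$\bigcap_nW'_n\subseteq R$, then $R$ is residual in $S$
\cite[8.33]{Ke}.

\begin{theorem}
{\it Let $E$ be a Banach space such that $E\times\ell_2(\Gamma)$ is
weak Asplund for every set $\Gamma$. Let $S$ be a Baire space and
let $\varphi$ be a mapping of $S$ into the unit ball of $E^*$ such
that $F(s,x)=\varphi(s)(x)$ is a $KC$-function on $S\times E$. Then
$F$ has the Namioka property.}
\end{theorem}

{\bf Proof.} Let $\Gamma$ be the set of all triples $i=(U,n,m)$,
where $U\subseteq S$ is nonempty and open and $n,m$ are positive
integers. We call $U$ the {\it label} and $n$ the {\it level} of
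$i$. A {\it chain} is a sequence $\sigma=(i_1,\dots,i_n)$,
$n\ge0$, in which $i_k$ has level $k$ and each label contains the
next one. Let $U_\sigma$ be the last label, with $U_\emptyset=S$.
For $x\in E$ and $w\in\ell_2(\Gamma)$ put
$$
l_\sigma(w)=\sum_{k=1}^n2^{-k}w(i_k),\qquad
g_\sigma(x,w)=\sup\{\varphi(s)(x)+l_\tau(w):
\tau\mbox{ extends }\sigma,\ s\in U_\tau\},
$$
where $\tau=\sigma$ is allowed. All functions $g_\sigma$ are convex
and Lipschitz. Put $g=g_\emptyset$. We say that $\sigma$ {\it
governs} a nonempty open set $V\subseteq E\times\ell_2(\Gamma)$ if
$g=g_\sigma$ on $V$.

\begin{lemma}
{\it Let $\sigma$ govern $V$. Then there is a nonempty open set
$U^*\subseteq U_\sigma$ such that for every nonempty open
$U\subseteq U^*$ some proper extension $\tau$ of $\sigma$ with
$U_\tau=U$ governs a subset of $V$. If $\sigma=\emptyset$ and $V$
is the whole space, one can take $U^*=S$.}
\end{lemma}

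{\bf Proof of Lemma 6.2.} Take $(x,w)\in V$ with $w$ finitely
supported. Let $n$ be at least the length of $\sigma$ and at least
the level of each element of the support of $w$. Write $1_\tau$ for
the indicator of the set of terms of a chain $\tau$. Choose $r>0$
such that $(x,w+r1_\tau)\in V$ for all chains $\tau$ of length
$n+1$, and put $\eta=2^{-n-1}r$. Since $g(x,w)=g_\sigma(x,w)$,
there are an extension $\rho$ of $\sigma$ and $s\in U_\rho$ with
$$
\varphi(s)(x)+l_\rho(w)>g(x,w)-\eta.
$$
Truncating $\rho$, we may assume that its length is at most $n$. By
quasi-continuity, the inequality holds for all $s$ in a nonempty
open set $U^*\subseteq U_\rho$. (In the special case take
$(x,w)=(0,0)$, $\rho=\emptyset$ and $U^*=S$.)

Let $U\subseteq U^*$ be nonempty and open. Extend $\rho$ to a chain
$\tau$ of length $n+1$ by terms which have label $U$ and lie
outside the support of $w$. Put $w'=w+r1_\tau$ and
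$c=l_\tau(1_\tau)$. Then
$$
g_\tau(x,w')>g(x,w)-\eta+rc.
$$
If a chain $\tau'$ does not extend $\tau$, then it omits a term of
$\tau$, so $l_{\tau'}(1_\tau)\le c-2^{-n-1}$. Hence for
$s\in U_{\tau'}$ we have
$$
\varphi(s)(x)+l_{\tau'}(w')\le g(x,w)+rc-\eta.
$$
Thus the supremum over all such $\tau'$ and $s$, which is a
continuous function on $E\times\ell_2(\Gamma)$, is less than
$g_\tau$ at the point $(x,w')$. Therefore $g=g_\tau$ in a
neighborhood of this point.$\diamondsuit$

Let $G_1,G_2,\dots$ be dense open subsets of
$E\times\ell_2(\Gamma)$ such that $g$ is G\^ateaux differentiable
on their intersection. We describe a strategy of the player
$\alpha$ on $S$. Put $\sigma_0=\emptyset$,
$V_0=E\times\ell_2(\Gamma)$ and $U_0^*=S$. Suppose that $\beta$ has
played $W_n\subseteq U^*_{n-1}$. By Lemma 6.2 there is a proper
extension $\sigma_n$ of $\sigma_{n-1}$ with $U_{\sigma_n}=W_n$
which governs an open ball $V_n$. We may assume that the radius of
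$V_n$ is less than $1/n$ and that
$\overline{V_n}\subseteq V_{n-1}\cap G_n$. Let $(x_n,w_n)$ be its
center, and let $U_n^*$ be given by Lemma 6.2 for $\sigma_n$ and
$V_n$. Using quasi-continuity, $\alpha$ answers with a nonempty
open set $W'_n\subseteq U_n^*$ on which the oscillation of
$F(\cdot,x_n)$ is less than $1/n$.

Let $s\in\bigcap_nW'_n$. Let $(x,w)$ be the common point of the
balls $V_n$ and put $l=\lim_nl_{\sigma_n}$. Take any
$$
\mu\in\bigcap_n\overline{\varphi(W'_n)}^{\,w^*}.
$$
Since $W'_n\subseteq U_{\sigma_n}$, the linear functionals
$(\mu,l_{\sigma_n})$ are majorized by $g$, and so is $(\mu,l)$. The
oscillation of $F(\cdot,x)$ on $W'_n$ is at most $3/n$, and
$U_{\sigma_{n+1}}\subseteq W'_n$. Hence
$$
g(x,w)=g_{\sigma_{n+1}}(x,w)\le
\mu(x)+\frac3n+l_{\sigma_{n+1}}(w)+2^{-n-1}\|w\|.
$$
In the limit we get $g(x,w)=\mu(x)+l(w)$, that is,
$(\mu,l)\in\partial g(x,w)$. But $g$ is G\^ateaux differentiable at
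$(x,w)$, so $\mu$ is unique and equals $\varphi(s)$. By weak$^*$
compactness, $\varphi$ is weak$^*$ continuous at $s$. Since
$\varphi$ is bounded, $F$ is jointly continuous at all points of
$\{s\}\times E$. So the set of points $s$ with this property is
residual in the Baire space $S$.$\diamondsuit$

A subset $A'$ of the Cantor set $P$ is {\it universally Baire}
\cite{FMW} if $a^{-1}(A')$ has the Baire property for every
discrete space $\Lambda$ and every continuous mapping
$a:\Lambda^\omega\to P$.

\begin{theorem}
{\it Let $A$ and $K$ be as in Sections 3 and 4. If $A$ is not
universally Baire, then $C(K)\times\ell_2(\Gamma)$ is not weak
Asplund for some set $\Gamma$.}
\end{theorem}

{\bf Proof.} Take a continuous $a:\Lambda^\omega\to P$ such that
$a^{-1}(A)$ does not have the Baire property. Let $W$ be the union
of all open sets on which $a$ is constant. The set
$a^{-1}(A)\cap W$ is open, so $a^{-1}(A)\setminus\overline W$ is
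non-meager. Hence there is a nonempty open set $V$, disjoint from
$W$, such that $S_1=V\cap a^{-1}(A)$ is a Baire space dense in $V$.
All fibers of $a|_{S_1}$ are nowhere dense in $S_1$.

Let ${\mathcal U}$ be a $\sigma$-discrete base of the metrizable
space $S_1$. For $U\in{\mathcal U}$ let $A_U$ be the countable set
of exceptional points of Proposition 4.4 for $A'=a(U)$. Each set
$U\cap a^{-1}(A_U)$ is meager in $S_1$, and so is their union, since
${\mathcal U}$ is $\sigma$-discrete. Its complement $S$ is a dense
Baire subspace of $S_1$. Put $\psi(s)=(a(s),0)\in K$ for $s\in S$.

Let $s\in S$, $a(s)=b_\delta$ and $s\in U\in{\mathcal U}$. Let $N$
be an open neighborhood of $(b_\delta,j)$. Since
$b_\delta\notin A_U$, the set
$$
\{s'\in U:\pi^{-1}(a(s'))\subseteq N\}
$$
is nonempty. It is open because $\pi$ is closed, and therefore it
meets $S$. For $j=0$ this shows that $\psi$ is quasi-continuous.
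For $j=1$ it shows that $z_\delta\circ\psi$ is discontinuous at
$s$.

Thus $F(s,x)=x(\psi(s))$ is a $KC$-function on $S\times C(K)$, and
every set $\{s\}\times C(K)$ contains a point of discontinuity of
$F$. It remains to apply Theorem 6.1, taking for $\varphi(s)$ the
Dirac measure at $\psi(s)$.$\diamondsuit$

If there is a Woodin cardinal, then every uncountable universally
Baire set contains a copy of the Cantor set \cite{FMW}. By
Proposition 3.1, the set $A$ is then not universally Baire. So
Theorems 5.3 and 6.3 give the following result.

\begin{corollary}
{\it If there is a Woodin cardinal, then there are a weak Asplund
space $E$ of density $\aleph_1$ and a Hilbert space $H$ such that
$E\times H$ is not weak Asplund. In particular, $(E^*,w^*)$ does
not belong to Stegall's class.}
\end{corollary}

We do not know whether the conclusion of Corollary 6.4 can be
proved in ZFC alone.

\end{document}
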